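\documentclass[11pt,leqno,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{assu}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\cnx}{div}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lD}{\langle D\rangle}
\numberwithin{equation}{section}

\title{Strichartz estimates for gravity water waves\\ by freezing the coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the a priori estimates of Alazard, Burq and Zuily
for gravity water waves with non Lipschitz initial velocity, in any dimension
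and for any bottom. The underlying Strichartz estimate is deduced from an
estimate for Fourier multipliers, without a parametrix. Their gains of $1/24$
and $1/12$ of a derivative become any gains smaller than $1/16$ and $1/8$.
\end{abstract}

\section{Introduction}

In \cite{ABZ}, Alazard, Burq and Zuily proved {\em a priori} estimates for
gravity water waves below the regularity which makes the initial velocity
Lipschitz. Their argument has two parts. The first one, taken from their
earlier paper \cite{ABZ3}, consists of elliptic and energy estimates and
turns the system into a scalar paradifferential equation. The second one is a
Strichartz estimate for this equation. It occupies most of \cite{ABZ} and
rests on the construction of a parametrix.

We keep the first part and replace the second one by an elementary argument.
High frequencies travel slowly with respect to the fluid. They therefore
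remain for a fairly long time in a small ball carried by the flow, and in such
a ball the operator can be replaced by a Fourier multiplier.

\subsection{Equations and assumptions on the fluid domain}

Let $d\ge1$ and let $\mathcal{O}\subset\R^d\times\R$ be open and connected. At
time $t$ the fluid fills $\{(x,y)\in\mathcal{O}: y<\eta(t,x)\}$. The bottom
may be empty or arbitrarily rough. We only ask that, for some $h>0$,
\begin{equation}\label{strip}
\{(x,y)\in\R^d\times\R:\ \eta(t,x)-h<y<\eta(t,x)\}\subset\mathcal{O}.
\end{equation}
The velocity is the gradient of a harmonic function $\phi$ which satisfies
the Neumann condition on the bottom. Let $\psi=\phi|_{y=\eta}$ and let
$G(\eta)\psi=(\partial_y\phi-\nabla\eta\cdot\nabla\phi)|_{y=\eta}$ be the
Dirichlet-Neumann operator, defined variationally as in \cite{ABZ3}. With
$g>0$ the gravity, the equations are
\begin{equation}\label{ww}
\left\{
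\begin{aligned}
&\partial_t\eta=G(\eta)\psi,\\
&\partial_t\psi+g\eta+\frac12|\nabla\psi|^2
-\frac12\frac{(\nabla\eta\cdot\nabla\psi+G(\eta)\psi)^2}{1+|\nabla\eta|^2}=0.
\end{aligned}
\right.
\end{equation}
The vertical and horizontal velocities at the surface are
\begin{equation}\label{BV}
B=\frac{\nabla\eta\cdot\nabla\psi+G(\eta)\psi}{1+|\nabla\eta|^2},\qquad
V=\nabla\psi-B\nabla\eta,
\end{equation}
and $a=-\partial_yP|_{y=\eta}$, where $P$ is the pressure, is the Taylor
coefficient.

\subsection{A priori estimates}

We fix $T_0,h,c>0$ and work in the setting of \cite{ABZ}.

\begin{assu}\label{A}
The pair $(\eta,\psi)$ solves \eqref{ww} and lies in
$C^1([0,T_0];H^{s_0}\times H^{s_0})$ with $s_0$ large. At all times in
$[0,T_0]$, the inclusion \eqref{strip} holds and $a\ge c$.
\end{assu}

Throughout the paper, $p=4$ if $d=1$ and $p=2$ if $d\ge2$. We set
\begin{align*}
M_s(T)&=\|(\psi,\eta,B,V)\|_{C^0([0,T];H^{s+\frac12}\times H^{s+\frac12}\times H^s\times H^s)},
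\qquad M_{s,0}=M_s(0),\\
Z_r(T)&=\|\eta\|_{L^p([0,T];W^{r+\frac12,\infty})}
+\|(B,V)\|_{L^p([0,T];W^{r,\infty})}.
\end{align*}

\begin{theo}\label{main}
Let $d\ge1$ and let $\mu,s,r$ satisfy
\begin{equation}\label{indices}
\mu<\frac1{4p},\qquad s>1+\frac d2-\mu,\qquad 1<r<s+\mu-\frac d2,\qquad
r\notin\tfrac12\mathbf{N}.
\end{equation}
Given $A>0$, one can find $A'>0$ and $T_1\in(0,T_0]$ such that
$M_s(T_1)+Z_r(T_1)\le A'$ for every solution which satisfies
Assumption~\ref{A} and $M_{s,0}\le A$.
\end{theo}

The condition on $\mu$ reads $\mu<1/16$ if $d=1$ and $\mu<1/8$ if $d\ge2$.
The main result of \cite{ABZ}, Theorem~1.3 there, is the particular case
$\mu=1/24$ if $d=1$ and $\mu<1/12$ if $d\ge2$.

\subsection{Strichartz estimates}

Given functions $a(t,x)>0$ and $\zeta(t,x)\in\R^d$, define
\begin{equation}\label{symbols}
\ell(\zeta,\xi)=\sqrt{(1+|\zeta|^2)|\xi|^2-(\zeta\cdot\xi)^2},\qquad
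\lambda=\ell(\zeta(t,x),\xi),\qquad \gamma=\sqrt{a\lambda}.
\end{equation}
For water waves $\zeta=\nabla\eta$, but the next statement is purely linear.
The operators $T_b$ and the Zygmund spaces $C^\sigma_*$ are recalled in
Section~\ref{s:sym}.

\begin{theo}\label{strichartz}
Let $I=[0,T]$, $\sigma\in\R$ and $\mu<1/(4p)$. Let $K\ge\max(1,T)$ and let
$\omega$ be a non-decreasing function which tends to $0$ at $0$. Assume that
$V$, $a$, $\zeta$ are real and satisfy
\begin{equation}\label{hyp}
\begin{gathered}
\|V\|_{L^2(I;W^{1,\infty})}\le K,\qquad
\|(a,\zeta)\|_{L^\infty(I;W^{\frac13,\infty})}\le K,\qquad a\ge 1/K,\\
\|\zeta(t)-\zeta(t')\|_{L^\infty}\le K\omega(|t-t'|)\quad\text{for }t,t'\in I.
\end{gathered}
\end{equation}
If $u\in C^0(I;H^\sigma)$ and $f\in L^1(I;H^{\sigma-\frac14})$ satisfy
\begin{equation}\label{eq}
\partial_tu+T_V\cdot\nabla u+iT_\gamma u=f,
\end{equation}
then, with $C$ depending only on $d,\sigma,\mu,K,\omega$,
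\begin{equation}\label{str}
\|u\|_{L^p(I;C_*^{\sigma-\frac d2+\mu})}\le
C\Big(\|f\|_{L^1(I;H^{\sigma-\frac14})}+\|u\|_{C^0(I;H^\sigma)}\Big).
\end{equation}
The same is true if $T_V\cdot\nabla$ is replaced by
$\frac12(T_V\cdot\nabla+\nabla\cdot T_V)$.
\end{theo}

\begin{rema}
This contains the Strichartz estimate \cite[Theorem~1.5]{ABZ}, because
\eqref{hyp} follows from the standing assumptions on the coefficients in
Section~3 of that paper. The constant is written there in terms of
$\|V\|_{L^p(I;W^{1,\infty})}$ and of sup norms of $\partial_\xi^\alpha\gamma$.
It depends on the standing assumptions as well, through the Hessian of
$\gamma$ and the commutators $[T_\gamma,\Delta_j]$. We have listed in
\eqref{hyp} everything that is used.
\end{rema}

\subsection{Earlier work and method of proof}

In \cite{ABZ} and in its expanded version \cite{Memoir}, the coefficients are
regularized, the transport term is removed by a change of variables, and
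eikonal and transport equations are solved to build a semi-classical
parametrix. Ai used wave packet parametrices and further structure of the
system to reach the gains $1/10$ for $d=1$ and $1/5$ for $d\ge2$ in
\cite{Ai1}, and then $1/8$ for $d=1$, with $L^2$ norms in time, in
\cite{Ai2}. In infinite depth, lower thresholds were obtained through normal
form analysis by Ai, Ifrim and Tataru \cite{AIT} for $d=1$, and by Ifrim,
Pineau and Tataru \cite{IPT} for $d\ge2$ and small data. Thus the range of $s$
in Theorem~\ref{main} is not new. Our contribution is the proof.

Consider a wave of frequency $N$, and cut it off to a ball of radius $R$ whose
center moves with velocity $V$. We replace $V$ and $\gamma$ by their values at
the center. Three errors appear, of relative sizes
\[
NR\quad(\text{freezing }V),\qquad
N^{\frac12}R^{\frac13}\quad(\text{freezing }\gamma),\qquad
N^{-\frac12}R^{-1}\quad(\text{commuting }\gamma\text{ with the cut-off}).
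\]
For $R=N^{-3/4}$ all three are equal to $N^{1/4}$. They can therefore be
treated as source terms during a time $N^{-1/4}$, which is longer than the
time $N^{-1/3}$ covered by the parametrix of \cite{ABZ}. The frozen equation
is solved by the Fourier transform and gains almost $1/(2p)$ derivatives.
Summing over $N^{1/4}$ time intervals costs half of this gain.
Sections~\ref{s:freq} to~\ref{s:str} carry out this argument and take the
place of Sections~3 to~10 of \cite{ABZ}.

Several ingredients are borrowed. Freezing coefficients is a classical
device. Time intervals adapted to the frequency go back to Bahouri-Chemin
\cite{BC} and Tataru \cite{T1} (see also Burq-G\'erard-Tzvetkov \cite{BGT}).
Choosing them according to the size of the source term is an idea of Tataru
\cite{T3}, applied to water waves in \cite{Ai1}. The flow of $V$ is already
used in \cite{ABZ}. The length $N^{-3/4}$ is the wave packet scale of
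\cite{Ai1,Ai2}, and weights of this width with compact spectrum appear in the
local smoothing estimates of \cite{Ai2}. Integrating over all positions of a
cut-off is the idea behind the Gabor and FBI transforms. Finally,
Section~\ref{s:apriori} follows the scheme of \cite[Section~11]{ABZ}.

\section{Symmetrization of the equations}\label{s:sym}

This section collects the results that we use without proof. None of them
involves dispersion.

\subsection{Paradifferential operators}

Let $u=\sum_{j\ge0}\Delta_ju$ be a Littlewood-Paley decomposition, where
$\Delta_j=\varphi(2^{-j}D)$ for $j\ge1$ and $\varphi$ is supported in
$\{\frac12\le|\xi|\le2\}$. Set
$\|u\|_{C^\sigma_*}=\sup_j2^{j\sigma}\|\Delta_ju\|_{L^\infty}$. Then
$H^\sigma\subset C_*^{\sigma-d/2}$ for all real $\sigma$, and
$C_*^\sigma=W^{\sigma,\infty}$ if $\sigma$ is positive and not an integer.

For $m\in\R$ and $\rho\in[0,1]$, the class $\Gamma^m_\rho$ consists of the
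symbols $b(x,\xi)$, smooth in $\xi\neq0$, such that
$\langle\xi\rangle^{|\alpha|-m}\partial_\xi^\alpha b(\cdot,\xi)$ is bounded in
$W^{\rho,\infty}$ on $\{|\xi|\ge\frac12\}$ for every $\alpha$. We denote by
$M^m_\rho(b)$ the largest of these bounds for $|\alpha|\le2d+5$.

Fix two smooth, real and even cut-offs $\psi_0(\xi)$ and $\chi(\theta,\xi)$.
The first one is $0$ for $|\xi|\le1$ and $1$ for $|\xi|\ge2$. The second one
is defined for $\xi\ne0$, is $1$ for $|\theta|\le\varepsilon_1|\xi|$ and $0$
for $|\theta|\ge\varepsilon_2|\xi|$, with $0<\varepsilon_1<\varepsilon_2$
small, and its derivatives of order $k$ are $O(|\xi|^{-k})$. Bony's operator
$T_b$ is the pseudo-differential operator with symbol
\begin{equation}\label{Tb}
\psi_0(\xi)\int\check\chi(x',\xi)\,b(x-x',\xi)\,dx',
\end{equation}
where $\check\chi$ is the inverse Fourier transform of $\chi$ in $\theta$. If
$b$ is real and even in $\xi$, then $T_b$ preserves real functions. For
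$b\in\Gamma^m_\rho$, $b'\in\Gamma^{m'}_\rho$ and $\sigma\in\R$ one has (see
\cite{Bony,Met} and \cite[Section~2]{ABZ3})
\begin{gather}
\|T_b\|_{H^\sigma\to H^{\sigma-m}}+\|T_b\|_{C_*^\sigma\to C_*^{\sigma-m}}
\le CM^m_0(b),\label{bound}\\
\|T_bT_{b'}-T_{bb'}\|_{H^\sigma\to H^{\sigma-m-m'+\rho}}
\le CM^m_\rho(b)M^{m'}_\rho(b').\label{comp}
\end{gather}
If $b'$ does not depend on $x$, then $T_{b'}=(\psi_0b')(D)$. Hence
$\mathrm{Id}-T_1$ is smoothing, and the commutator of $T_b$ with $\lD^{m'}$
(or with a derivative, for $m'=1$) obeys the bound \eqref{comp}.

\subsection{Energy and elliptic estimates}

For a solution of \eqref{ww}, let $\zeta=\nabla\eta$, let $\lambda$ and
$\gamma$ be given by \eqref{symbols}, and set
\[
q=\sqrt{a/\lambda},\qquad U_s=\lD^sV+T_\zeta\lD^sB,\qquad
\theta_s=T_q\lD^s\zeta.
\]
The letter $\F$ stands for non-decreasing functions, which may depend on the
indices and on $d,g,h,c,\mathcal{O}$, but not on the solution or on $T$.

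\begin{theo}[from \cite{ABZ3}]\label{known}
Let $s>\frac34+\frac d2$ and $1<r<s+\frac14-\frac d2$, with
$r\notin\frac12\mathbf{N}$. Under Assumption~\ref{A}, the following holds for
$0\le t\le T\le\min(1,T_0)$.

$(i)$ $M_s(T)\le\F\big(\F(M_{s,0})+\sqrt T\,\F(M_s(T)+Z_r(T))\big)$.

$(ii)$ One has
\[
(\partial_t+T_V\cdot\nabla)U_s+T_\gamma\theta_s=F_1,\qquad
(\partial_t+T_V\cdot\nabla)\theta_s-T_\gamma U_s=F_2,
\]
where
\[
\|(F_1,F_2)(t)\|_{L^2}\le\F(M_s(T))
\big(1+\|\eta(t)\|_{W^{r+\frac12,\infty}}+\|(V,B)(t)\|_{W^{r,\infty}}\big).
\]

$(iii)$ $\|a(t)-g\|_{H^{s-\frac12}}
+\|(G(\eta)B+\cnx V)(t)\|_{H^{s-\frac12}}\le\F(M_s(T))$.

$(iv)$ If $0<\varepsilon\le\frac12$ and $\varepsilon<s-\frac12-\frac d2$, then
$\|(G(\eta)B-T_\lambda B)(t)\|_{H^{s-1+\varepsilon}}\le\F(M_s(T))$.
\end{theo}

These are the results which \cite{ABZ} imports, in its Sections~2 and~11, from
the preprint version of \cite{ABZ3}. Statement $(i)$ is quoted there with $T$
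in place of $\sqrt T$, and the weaker form is enough for us. The journal
version of \cite{ABZ3} is centered on the case $s>1+d/2$. For the estimates
below this threshold, see also Appendices~B to~D of \cite{Memoir}.

\section{Frequency localization}\label{s:freq}

Until the end of Section~\ref{s:str} we assume the hypotheses of
Theorem~\ref{strichartz}, and constants may depend on $d,\sigma,\mu,K,\omega$.
We fix $j\ge4$ and set
\[
N=2^j,\qquad R=N^{-\frac34},\qquad u_j=\Delta_ju,\qquad
k_N(x)=N^d\langle Nx\rangle^{-d-2}.
\]
Let $\mathcal{C}=\{\frac18<|\xi|<8\}$ and let
$\varphi_1\in C_0^\infty(\mathcal{C})$ be real and equal to $1$ on
$\{\frac14\le|\xi|\le4\}$. Integration by parts shows that, for a function
$e(\xi)$ supported in $\{|\xi|\le8N\}$,
\begin{equation}\label{kernel}
|\check e(x)|\le Ck_N(x)\max_{|\alpha|\le d+2}N^{|\alpha|}
\|\partial^\alpha e\|_{L^\infty}.
\end{equation}
Note also that $\int|x|^\rho k_N(x)\,dx\le CN^{-\rho}$ for $0\le\rho\le1$.

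The next lemma measures the cost of evaluating a symbol at $x-z$ instead of
$x$. Here $b(x-z,D)$ is the pseudo-differential operator with symbol
$b(x-z,\xi)$.

\begin{lemm}\label{freeze}
Let $b\in\Gamma^m_\rho$ with $0<\rho\le1$. For all $z\in\R^d$ and
$u\in H^\sigma$,
\[
\|\Delta_jT_bu-b(x-z,D)u_j\|_{L^2}\le
CM^m_\rho(b)\,N^{m-\sigma}\big(|z|+N^{-1}\big)^\rho\|u\|_{H^\sigma}.
\]
\end{lemm}

\begin{proof}
Write $M=M^m_\rho(b)$. The symbol $N^{\sigma-m+\rho}\varphi(\xi/N)$ is bounded
in $\Gamma^{\sigma-m+\rho}_\rho$ uniformly in $j$, so \eqref{comp} gives
\[
\|[\Delta_j,T_b]u\|_{L^2}\le CMN^{m-\sigma-\rho}\|u\|_{H^\sigma}.
\]
Since $\int\check\chi(x',\xi)\,dx'=\chi(0,\xi)=1$, formula \eqref{Tb} shows
that $T_bu_j-b(x-z,D)u_j=e(x,D)u_j$, where
\[
e(x,\xi)=\varphi_1(\xi/N)\int\check\chi(x',\xi)
\big(b(x-x',\xi)-b(x-z,\xi)\big)\,dx'.
\]
For $\xi\in N\mathcal{C}$, \eqref{kernel} gives
$|\partial_\xi^\alpha\check\chi(x',\xi)|\le C_\alpha N^{-|\alpha|}k_N(x')$.
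Hence, for $|\alpha|\le d+2$,
\[
|\partial_\xi^\alpha e(x,\xi)|\le CMN^{m-|\alpha|}\int k_N(x')|x'-z|^\rho\,dx'
\le CMN^{m-|\alpha|}\big(|z|+N^{-1}\big)^\rho.
\]
Applying \eqref{kernel} to $e(x,\cdot)$, we get
$|e(x,D)u_j|\le CMN^m(|z|+N^{-1})^\rho\,k_N*|u_j|$. We conclude by Young's
inequality, since $\|u_j\|_{L^2}\le CN^{-\sigma}\|u\|_{H^\sigma}$.
\end{proof}

For the solution $u$ of \eqref{eq}, set
\[
E(t)=\|f(t)\|_{H^{\sigma-\frac14}}
+\big(1+\|V(t)\|_{W^{1,\infty}}\big)\|u(t)\|_{H^\sigma}.
\]

\begin{coro}\label{shifted}
For every $z\in\R^d$,
\begin{equation}\label{eqz}
\partial_tu_j+V(t,x-z)\cdot\nabla u_j+i\gamma(t,x-z,D)u_j=f_{j,z},
\end{equation}
where $\|f_{j,z}(t)\|_{L^2}\le CN^{\frac14-\sigma}\langle z/R\rangle E(t)$.
\end{coro}

\begin{proof}
Apply $\Delta_j$ to \eqref{eq} and use Lemma~\ref{freeze} twice. For
$b=iV\cdot\xi$ we take $m=\rho=1$, so that
$M^1_1(b)\le C\|V(t)\|_{W^{1,\infty}}$. For $b=\gamma$ we take $m=\frac12$ and
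$\rho=\frac13$, so that $M^m_\rho(b)\le C$ by \eqref{hyp}. It remains to note
that $|z|+N^{-1}\le2R\langle z/R\rangle$ and $NR=N^{1/2}R^{1/3}=N^{1/4}$.
\end{proof}

\section{Localization along the flow}

From now on $y\in\R^d$ labels the trajectories of $V$, which are defined by
\[
\partial_tX(t,y)=V(t,X(t,y)),\qquad X(0,y)=y.
\]
By Gronwall's inequality, $X(t,\cdot)$ is a homeomorphism of $\R^d$ which is
Lipschitz, together with its inverse, with constant
$\exp(C\|V\|_{L^1(I;W^{1,\infty})})$. Therefore
\begin{equation}\label{jac}
C^{-1}\|v\|_{L^2}\le\|v(X(t,\cdot))\|_{L^2}\le C\|v\|_{L^2}
\qquad\text{for all }v\in L^2(\R^d).
\end{equation}
Moreover $|X(t,y)-X(t',y)|\le K|t-t'|^{1/2}$. Nothing else about the flow will
be needed.

Let $\kappa$ be a Schwartz function with spectrum in $\{|\xi|\le\frac14\}$ and
$\|\kappa\|_{L^2}=1$. Set $\kappa_R(z)=R^{-d/2}\kappa(z/R)$ and
\[
w(t,y,z)=\kappa_R(z)\,u_j(t,X(t,y)+z),\qquad
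\gamma_y(t,\xi)=\gamma(t,X(t,y),\xi).
\]
As $R^{-1}\le N$, the spectrum of $w(t,y,\cdot)$ lies in
$\{N/4\le|\xi|\le4N\}$.

\begin{prop}\label{local}
$(i)$ For all $t\in I$,
\[
\|u_j(t)\|_{L^\infty}\le C\|w(t)\|_{L^2_yL^\infty_z},\qquad
\|w(t)\|_{L^2_{y,z}}\le C\|u_j(t)\|_{L^2}.
\]
$(ii)$ One has $\partial_tw+i\gamma_y(t,D_z)w=Q$, where
$\|Q(t)\|_{L^2_{y,z}}\le CN^{\frac14-\sigma}E(t)$.
\end{prop}

\begin{proof}
We write $X$ for $X(t,y)$.

$(i)$ For each $x$, \eqref{jac} applied to $\kappa_R(x-\cdot)$ gives
\[
|u_j(t,x)|^2\le C\int|\kappa_R(x-X)u_j(t,x)|^2\,dy
=C\int|w(t,y,x-X)|^2\,dy.
\]
This proves the first inequality. For the second one, integrate $|w|^2$ first
in $y$, using \eqref{jac}, and then in $z$.

$(ii)$ By \eqref{eq}, $u_j$ is absolutely continuous in $t$ with values in
every Sobolev space, so the chain rule applies to
$v(t,y,z)=u_j(t,X+z)$. Evaluating \eqref{eqz} at $x=X+z$, we find
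\[
\partial_tv+i\gamma_y(t,D_z)v=f_{j,z}(t,X+z).
\]
Multiplying by $\kappa_R(z)$ gives the equation for $w$, with $Q=Q_1+Q_2$ and
\[
Q_1=\kappa_R(z)f_{j,z}(t,X+z),\qquad Q_2=i[\gamma_y(t,D_z),\kappa_R]v.
\]
By \eqref{jac} and Corollary~\ref{shifted},
\[
\|Q_1(t)\|_{L^2_{y,z}}^2\le C\int|\kappa_R(z)|^2\|f_{j,z}(t)\|_{L^2}^2\,dz
\le C\big(N^{\frac14-\sigma}E(t)\big)^2\int|\kappa(z)|^2\langle z\rangle^2\,dz.
\]
In $Q_2$ we may replace $\gamma_y$ by $\gamma_y\varphi_1(\xi/N)$, because
$\varphi_1(\xi/N)=1$ on the spectra of $v$ and $w$. By \eqref{kernel}, the
convolution kernel of this multiplier is bounded by $CN^{1/2}k_N$, uniformly
in $(t,y)$. Thus
\[
|Q_2(t,y,z)|\le CN^{\frac12}\int k_N(z')\,|\kappa_R(z-z')-\kappa_R(z)|\,
|u_j(t,X+z-z')|\,dz'.
\]
We take the $L^2$ norm in $y$, using \eqref{jac}, and then in $z$, using
$\|\kappa_R(\cdot-z')-\kappa_R\|_{L^2}\le C|z'|/R$. This yields
\[
\|Q_2(t)\|_{L^2_{y,z}}\le CN^{\frac12}(NR)^{-1}\|u_j(t)\|_{L^2}
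\le CN^{\frac14-\sigma}E(t).\qedhere
\]
\end{proof}

\section{The dispersion estimate}

In this section $y$ is fixed, and no constant depends on it. The equation for
$w$ is solved by the unitary Fourier multipliers
\[
S(t,t')=\exp\Big(-i\int_{t'}^t\gamma_y(t'',D)\,dt''\Big).
\]
We need a uniform version of the stationary phase estimate. It is standard
(see \cite[Chapters~VIII and~IX]{Stein}), and we recall the proof.

\begin{lemm}\label{phase}
Let $\Phi\in C^\infty(\mathcal{C})$ be real. Assume that
$|\partial^\alpha\Phi|\le L$ for $|\alpha|\le d+3$ and that
$|\Hess\Phi(\xi)\,v|\ge|v|/L$ for all $\xi\in\mathcal{C}$ and $v\in\R^d$. Then,
for all $x\in\R^d$ and $\tau\in\R$,
\[
\Big|\int e^{i(x\cdot\xi-\tau\Phi(\xi))}\varphi_1(\xi)^2\,d\xi\Big|
\le C_L\langle\tau\rangle^{-\frac d2}.
\]
\end{lemm}

\begin{proof}
By a partition of unity depending only on $L$, we may replace $\varphi_1^2$ by
a real function $\beta$ supported in a ball contained in $\mathcal{C}$, so
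small that $|\nabla\Phi(\xi)-\nabla\Phi(\xi')|\ge|\xi-\xi'|/(2L)$ on it. The
square of the modulus of the integral is then at most
\[
\int_{|\theta|\le16}\Big|\int e^{-i\tau(\Phi(\xi+\theta)-\Phi(\xi))}
\beta(\xi+\theta)\beta(\xi)\,d\xi\Big|\,d\theta.
\]
On the support of the amplitude, the function
$\xi\mapsto|\theta|^{-1}(\Phi(\xi+\theta)-\Phi(\xi))$ has a gradient of length
at least $1/(2L)$ and bounded derivatives up to order $d+2$. Integrating by
parts $d+1$ times, we bound the inner integral by
$C_L\langle\tau\theta\rangle^{-d-1}$. The integral in $\theta$ is therefore at
most $C_L\langle\tau\rangle^{-d}$.
\end{proof}

\begin{prop}\label{disp}
There is $\delta\in(0,1]$, depending only on $d,K,\omega$, such that for
$|t-t'|\le\delta$,
\[
\|S(t,t')\varphi_1(D/N)^2\|_{L^1\to L^\infty}\le
CN^d\big\langle N^{\frac12}(t-t')\big\rangle^{-\frac d2}.
\]
\end{prop}

\begin{proof}
Taking adjoints, we may assume $t'<t$. Let $a_y(t)$ and $\zeta_y(t)$ be the
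values of $a$ and $\zeta$ at $(t,X(t,y))$. By homogeneity, the convolution
kernel of the operator is
\[
\Big(\frac N{2\pi}\Big)^d\int e^{i(Nx\cdot\xi-\tau\Phi(\xi))}\varphi_1(\xi)^2\,d\xi,
\]
where
\[
\tau=N^{\frac12}\int_{t'}^t\sqrt{a_y}\,dt'',\qquad
\Phi(\xi)=\frac{\int_{t'}^t\sqrt{a_y}\,\ell(\zeta_y,\xi)^{1/2}\,dt''}
{\int_{t'}^t\sqrt{a_y}\,dt''}.
\]
Since $\tau\ge K^{-1/2}N^{1/2}(t-t')$, it suffices to check the hypotheses of
Lemma~\ref{phase}. The phase $\Phi$ is an average of the functions
$\ell(\zeta_y(t''),\cdot)^{1/2}$, so its derivatives are bounded on
$\mathcal{C}$.

For $|\zeta|\le K$ we have $\ell(\zeta,\xi)=|\Lambda\xi|$, where $\Lambda$ is a
symmetric matrix with eigenvalues in $[1,\langle K\rangle]$. The Hessian of
$|\xi|^{1/2}$ has the eigenvalue $-\frac14|\xi|^{-3/2}$ in the radial direction
and $\frac12|\xi|^{-3/2}$ in the orthogonal ones. Consequently
\[
\big|\Hess_\xi\big(\ell(\zeta,\xi)^{\frac12}\big)v\big|\ge c_1|v|
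\quad\text{for }\xi\in\mathcal{C},\qquad
c_1=\tfrac14\big(8\langle K\rangle\big)^{-\frac32}.
\]
For $t'\le t''\le t$, \eqref{hyp} gives
$|\zeta_y(t'')-\zeta_y(t')|\le K\omega(\delta)+K(K\delta^{1/2})^{1/3}$. If
$\delta$ is small, $\Hess\Phi$ therefore differs on $\mathcal{C}$ from the
Hessian of $\ell(\zeta_y(t'),\cdot)^{1/2}$ by at most $c_1/2$ in operator
norm. Hence $|\Hess\Phi\,v|\ge c_1|v|/2$.
\end{proof}

\begin{coro}\label{frozen}
If $J=[t_0,t_1]\subset I$ has length at most $\delta$, then
\[
\|w(\cdot,y,\cdot)\|_{L^p(J;L^\infty)}\le CjN^{\frac d2-\frac1{2p}}
\Big(\|w(t_0,y,\cdot)\|_{L^2}+\|Q(\cdot,y,\cdot)\|_{L^1(J;L^2)}\Big).
\]
\end{coro}

\begin{proof}
Since $dp/4\ge1$, we have
$\int_{-1}^1\langle N^{1/2}t\rangle^{-dp/4}\,dt\le CjN^{-1/2}$. So the function
$N^d\langle N^{1/2}t\rangle^{-d/2}$ has norm at most $Cj^2N^{d-1/p}$ in
$L^{p/2}(-1,1)$. By Proposition~\ref{disp} and Young's inequality in time, the
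operator
\[
v\mapsto\int_JS(t,t')\varphi_1(D/N)^2v(t')\,dt'
\]
maps $L^{p'}(J;L^1)$ to $L^p(J;L^\infty)$ with norm at most $Cj^2N^{d-1/p}$.
By the $TT^*$ argument, for all $t'\in J$ and $v\in L^2$,
\[
\|S(\cdot,t')\varphi_1(D/N)v\|_{L^p(J;L^\infty)}\le
CjN^{\frac d2-\frac1{2p}}\|v\|_{L^2}.
\]
As $w=\varphi_1(D_z/N)w$, Duhamel's formula reads
\[
w(t)=S(t,t_0)\varphi_1(D_z/N)w(t_0)
+\int_{t_0}^tS(t,t')\varphi_1(D_z/N)Q(t')\,dt',
\]
and Minkowski's inequality completes the proof.
\end{proof}

\section{The Strichartz estimates}\label{s:str}

\begin{proof}[Proof of Theorem~\ref{strichartz}]
Let
$\mathcal{E}=\|f\|_{L^1(I;H^{\sigma-1/4})}+\|u\|_{C^0(I;H^\sigma)}$, so that
$\int_IE\,dt\le C\mathcal{E}$. Consider first an interval $J=[t_0,t_1]$ of
length at most $\delta$. We combine Proposition~\ref{local} and
Corollary~\ref{frozen}. Since $1\le2\le p$, Minkowski's inequality allows us to
exchange the norms in $t\in J$ and in $y$ as follows:
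\begin{align*}
\|u_j\|_{L^p(J;L^\infty)}
&\le C\|w\|_{L^p_tL^2_yL^\infty_z}\le C\|w\|_{L^2_yL^p_tL^\infty_z}\\
&\le CjN^{\frac d2-\frac1{2p}}
\Big(\|w(t_0)\|_{L^2_{y,z}}+\|Q\|_{L^1_tL^2_{y,z}}\Big)\\
&\le CjN^{\frac d2-\frac1{2p}-\sigma}
\Big(\mathcal{E}+N^{\frac14}\int_JE\,dt\Big).
\end{align*}
We can split $I$ into at most $CN^{1/4}$ intervals $J$ such that
$|J|\le\delta$ and $\int_JE\,dt\le N^{-1/4}\int_IE\,dt$. Adding the $p$-th
powers of the corresponding estimates, we obtain
\[
\|\Delta_ju\|_{L^p(I;L^\infty)}\le
Cj\,2^{j(\frac d2-\sigma-\frac1{4p})}\,\mathcal{E}\qquad(j\ge4).
\]
For $j\le3$, Bernstein's inequality bounds the left-hand side by
$C\mathcal{E}$. Since $\mu<1/(4p)$, it follows that
\[
\sum_{j\ge0}2^{j(\sigma-\frac d2+\mu)}\|\Delta_ju\|_{L^p(I;L^\infty)}
\le C\mathcal{E},
\]
which implies \eqref{str}. Finally,
$\frac12(T_V\cdot\nabla+\nabla\cdot T_V)=T_V\cdot\nabla+\frac12T_{\cnx V}$, and
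by \eqref{bound} the term $T_{\cnx V}u$ has norm at most $C\mathcal{E}$ in
$L^1(I;H^\sigma)$. It can thus be included in $f$.
\end{proof}

\section{A priori estimates}\label{s:apriori}

We now prove Theorem~\ref{main}. Let $\mu,s,r$ satisfy \eqref{indices}, and
consider a solution as in Assumption~\ref{A}. Since $\mu<1/8$,
Theorem~\ref{known} applies and
\begin{equation}\label{room}
s-\frac12-\frac d2>\frac38>\frac13.
\end{equation}
We set $r'=s+\mu-\frac d2$, $I=[0,T]$ with $0<T\le\min(1,T_0)$, and
$\mathcal{M}(T)=M_s(T)+Z_r(T)$.

\subsection{H\"older estimates for the original unknowns}

\begin{prop}\label{holder}
One has
\[
\|\eta\|_{L^p(I;C_*^{r'+\frac12})}+\|(V,B)\|_{L^p(I;C_*^{r'})}
\le\F(\mathcal{M}(T)).
\]
\end{prop}

\begin{proof}
Let $Y^\sigma=L^p(I;C_*^{\sigma-d/2+\mu})$. We write $v=O(Y^\sigma)$
(resp.\ $v=O(H^\sigma)$) if the norm of $v$ in $Y^\sigma$ (resp.\ in
$L^\infty(I;H^\sigma)$) is at most $\F(\mathcal{M}(T))$. We must show that
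$\eta=O(Y^{s+1/2})$ and $(V,B)=O(Y^s)$.

By Sobolev embedding, $v=O(H^{\sigma+1/3})$ implies $v=O(Y^\sigma)$. Hence, if
$M^m_{1/3}(b)$ and $M^{-m}_{1/3}(1/b)$ are at most $\F(\mathcal{M}(T))$ on $I$,
then
\begin{equation}\label{ell}
v=O(H^\sigma)\quad\text{and}\quad T_bv=O(Y^{\sigma-m})
\qquad\Longrightarrow\qquad v=O(Y^\sigma).
\end{equation}
Indeed $v=T_{1/b}T_bv+(\mathrm{Id}-T_{1/b}T_b)v$. The first term is
$O(Y^\sigma)$ by \eqref{bound}, and the second one is $O(H^{\sigma+1/3})$ by
\eqref{comp}.

\medskip\noindent\textbf{Step 1: the symmetrized unknowns.}
We check \eqref{hyp} with $K=\F(\mathcal{M}(T))$ and $\omega(t)=t^{1/4}$. The
norm of $V$ in $L^2(I;W^{1,\infty})$ is at most $CZ_r(T)$, and $a\ge c$. By
\eqref{room} and Theorem~\ref{known}~$(iii)$, $a$ and $\zeta=\nabla\eta$ are
bounded in $W^{1/3,\infty}$ and $\eta$ is bounded in $W^{4/3,\infty}$, by
$\F(M_s(T))$. By \eqref{ww} and \eqref{BV},
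$\partial_t\eta=B-V\cdot\zeta$, which obeys the same bound in $L^\infty$. By
interpolation,
\[
\|\zeta(t)-\zeta(t')\|_{L^\infty}\le
C\|\eta(t)-\eta(t')\|_{L^\infty}^{\frac14}
\|\eta(t)-\eta(t')\|_{W^{\frac43,\infty}}^{\frac34}
\le\F(M_s(T))|t-t'|^{\frac14}.
\]
By Theorem~\ref{known}~$(ii)$, the components of $u=U_s-i\theta_s$ solve
\eqref{eq} with $f=F_1-iF_2$, and $\|f\|_{L^1(I;L^2)}\le\F(\mathcal{M}(T))$.
Moreover $u=O(H^0)$ by \eqref{bound}. Theorem~\ref{strichartz} with $\sigma=0$
gives $u=O(Y^0)$. As $U_s$ and $\theta_s$ are real, both are $O(Y^0)$.

\medskip\noindent\textbf{Step 2: the free surface.}
We have $\lD^s\zeta=O(H^{-1/2})$ and $T_q\lD^s\zeta=\theta_s=O(Y^0)$. Applying
\eqref{ell} with $b=q$ and $m=\sigma=-\frac12$, we get
$\nabla\eta=O(Y^{s-1/2})$. Since $\Delta_0\eta$ is controlled by $M_s(T)$, this
gives $\eta=O(Y^{s+1/2})$.

\medskip\noindent\textbf{Step 3: the velocity.}
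Let $U=V+T_\zeta B$. By \eqref{comp},
\[
\lD^sU=U_s+[\lD^s,T_\zeta]B=U_s+O(H^{\frac13}),
\]
so $U=O(Y^s)$. In the same way
$\cnx(T_\zeta B)=T_{i\zeta\cdot\xi}B+O(H^{s-2/3})$. Statements $(iii)$ and
$(iv)$ of Theorem~\ref{known}, with $\varepsilon=\frac13$ as allowed by
\eqref{room}, give $\cnx V=-T_\lambda B+O(H^{s-2/3})$. Therefore
\[
T_{i\zeta\cdot\xi-\lambda}B=\cnx U+O(H^{s-\frac23})=O(Y^{s-1}).
\]
Since $|i\zeta\cdot\xi-\lambda|\ge\lambda\ge|\xi|$, we can use \eqref{ell} with
$m=1$ and $\sigma=s$ to get $B=O(Y^s)$. Then $V=U-T_\zeta B=O(Y^s)$ by
\eqref{bound}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $\vartheta=1-r/r'\in(0,1)$. For any $\nu$, the definition of the Zygmund
norms and H\"older's inequality in time give
\[
\|v\|_{L^p(I;C_*^{\nu+r})}\le T^{\frac\vartheta p}
\|v\|_{L^\infty(I;C_*^\nu)}^{\vartheta}
\|v\|_{L^p(I;C_*^{\nu+r'})}^{1-\vartheta}.
\]
We use this with $\nu=\frac12$ for $\eta$ and with $\nu=0$ for $V$ and $B$.
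Since neither $r$ nor $r+\frac12$ is an integer, Sobolev embedding and
Proposition~\ref{holder} yield $Z_r(T)\le T^{\vartheta/p}\F(\mathcal{M}(T))$.
Add Theorem~\ref{known}~$(i)$ and note that $\sqrt T\le T^{\vartheta/p}$. If
$M_{s,0}\le A$, we obtain, for some fixed function $\F$,
\[
\mathcal{M}(T)\le
\F\Big(\F(A)+T^{\frac\vartheta p}\F(\mathcal{M}(T))\Big)
+T^{\frac\vartheta p}\F(\mathcal{M}(T)).
\]
Set $A'=A+\F(\F(A)+1)+2$ and choose $T_1\in(0,\min(1,T_0)]$ such that
$T_1^{\vartheta/p}\F(A')\le1$. If $T\le T_1$ and $\mathcal{M}(T)\le A'$, the
last inequality shows that $\mathcal{M}(T)\le A'-1$. The function
$\mathcal{M}$ is continuous, because the solution is smooth, and
$\mathcal{M}(0)\le A<A'$. So it does not reach the value $A'$ on $[0,T_1]$,
and $M_s(T_1)+Z_r(T_1)\le A'$.\qed

\end{document}
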